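\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title{Moments of Bounded Order Determine\\ Generic Orbits of Semisimple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many moments are needed to recover a generic vector up to the action of a reductive group. Equivalently, we ask in which degree the polynomial invariants generate their field of fractions. For rings of invariants, no infinite group admits a degree bound that holds in all of its representations. We show that for fields such a bound exists exactly when the identity component of the group is semisimple. The proof uses matrices resembling the trek-matrices of linear non-Gaussian graphical models, with covariants in place of random variables. As an application, a general hypersurface of large degree in $\mathbb P^{n-1}$, $n\ge3$, is determined by its invariants of degree at most $9n$. Finally, we show that for $n\geq4$ the number of spherical shells needed to recover a generic function on $\RR^n$ of band limit $L$ from third moments has order $L^{(n-4)/2}$. This answers a question of Bendory, Edidin, Katz and Kreymer.
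\end{abstract}

\section{Introduction}

Many estimation problems, cryo-electron microscopy among them, concern a signal that is observed only after a random group element and heavy noise have acted on it. For a compact group and noise variance $\sigma^2$, the number of samples needed grows like $\sigma^{2d}$, where $d$ is the least order such that the moments up to order $d$ determine the orbit of the signal \cite{APS,BBK}. The entries of these moments span the nonconstant invariant polynomials of degree at most $d$. The statistical question is therefore one about degree bounds in invariant theory.

For a finite group $G$, Noether's bound $|G|$ holds in every representation. For an infinite group there is no such bound, either for generators of the invariant ring \cite{BK,DK} or for invariants that separate all closed orbits \cite{KK}. The general bounds that are available grow polynomially with the highest weights \cite{Der}. Bandeira et al.\ observed that estimation only requires the separation of \emph{generic} orbits, and they posed the problem of finding degree bounds for this weaker property \cite[Section 1.4]{BBK}. Progress has come for finite groups \cite{BD,BGHR}, and for special families of representations in which all low frequencies are present, where order three can suffice \cite{Bal,BEKK,ES,Fan}. To our knowledge, a bound independent of the representation was not known for any infinite group, not even for $\SO(3)$. Here we determine all reductive groups for which such a bound exists.

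We first fix the setting. Let $G$ be a complex reductive group with identity component $G^\circ$. All modules are rational and finite-dimensional. For points $x,y$ of a module $V$, write $x\sim_d y$ if all $G$-invariant polynomials of degree at most $d$ agree at $x$ and $y$. Write $x\sim y$ if all invariants agree.

\begin{example}\label{ex:intro}
Let $\SO(2)$ act on signals with the two frequencies $1$ and $N$, so that $(z,w)\mapsto(e^{i\theta}z,e^{iN\theta}w)$. The invariants are generated by $|z|^2$, $|w|^2$ and the real and imaginary parts of $z^N\bar w$. No moment of order at most $N$ sees the relative phase of $z$ and $w$.

Now let $\SO(3)$ act on pairs $(v,f)\in H_1\oplus H_N$, where $H_\ell$ is the space of spherical harmonics of degree $\ell$. The obvious coupling $f(v)$ again has degree $N+1$. This time it can be avoided. We will see that polynomial expressions of bounded degree in $f$ supply a basis of every $H_\ell$ with $\ell\le N$, and that second and third moments of these expressions tie the frequencies together.
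\end{example}

\begin{definition}\label{def:gamma}
The \emph{generic moment order} $\gamma(G,V)$ is the least $d$ for which there is a nonempty Zariski open set $O\subseteq V$ such that $x\in O$, $y\in V$ and $x\sim_d y$ imply $x\sim y$. We put $\gamma(G)=\sup_V\gamma(G,V)$.
\end{definition}

This number has an algebraic and a statistical meaning. Both are standard, and we recall the argument.

\begin{proposition}\label{prop:meaning}
We have $\gamma(G,V)\le d$ if and only if the invariants of degree at most $d$ generate the fraction field of $\CC[V]^G$. Suppose that this holds, and that $G$ and $V$ are the complexifications of a compact Lie group $K$ and a real representation $V_\RR$. Then the moments $\int_K(gx)^{\otimes i}\,dg$, $i\le d$, determine the orbit $Kx$ for every $x\in V_\RR$ outside a proper algebraic subset.
\end{proposition}

\begin{proof}
In characteristic zero, a function that is constant on the general fibers of a polynomial map is a rational function of its coordinates \cite[Section 2]{PV}. This gives one implication. For the other, write finitely many generators of $\CC[V]^G$ as quotients of polynomials in the invariants of degree at most $d$, and let $O$ be the set where no denominator vanishes. The last claim holds because $V_\RR$ is Zariski dense in $V$ and invariants separate the orbits of a compact group.
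\end{proof}

When $G^\circ$ is semisimple, this fraction field is the field $\CC(V)^G$ of all rational invariants \cite[Section 3]{PV}.

Our method has parallels in the work of Am\'endola, Drton, Grosdos, Homs and Robeva on linear non-Gaussian graphical models \cite{ADGHR}. On a polytree, their sum over treks has a single term, so that moments become monomials. They then place second and third moments side by side in \emph{trek-matrices} of low rank, from which the model is read off one edge at a time. Our argument has analogues of both steps, and we borrow this arrangement and its name, although no theorem of \cite{ADGHR} is needed.

Several other ideas are borrowed. Brackets, and the use of covariants as a coordinate frame, belong to classical invariant theory \cite{GY}. Blum-Smith and Derksen relate field generation to spanning degrees for finite groups \cite{BD}. Solving linear equations one frequency at a time is known as frequency marching \cite{BBK,BEKK}.

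In Section~\ref{sec:mono} we construct points at which covariants of bounded degree become monomials and span arbitrarily large modules (Theorem~\ref{th:span}). Section~\ref{sec:trek} introduces trek-matrices of covariants and extracts a group element from them (Theorem~\ref{th:march}). Section~\ref{sec:main} contains the main result: $\gamma(G)$ is finite whenever $G^\circ$ is semisimple (Theorem~\ref{th:main}). Section~\ref{sec:explicit} gives explicit degrees for rotations and for hypersurfaces. In Section~\ref{sec:spheres} we determine, up to constants, when order three suffices for spherical functions (Theorem~\ref{th:spheres}). Section~\ref{sec:tori} shows that $\gamma(G)$ is infinite for all other reductive groups (Theorem~\ref{th:tori}).

\section{Monomial Covariants}\label{sec:mono}

\begin{definition}
A \emph{covariant} is a $G$-equivariant polynomial map $V\to U$ between modules. The module $U$ is \emph{$k$-spanned at $x\in V$} if the values at $x$ of the covariants $V\to U$ of degree at most $k$ span $U$.
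\end{definition}

Being $k$-spanned is a Zariski open condition on $x$. It passes to direct sums and to direct summands.

In the rest of this section and in the next, $G=G_1\times\dots\times G_s$ is a simply connected semisimple group, with simple factors $G_j$ and Lie algebras $\g_j$. We write $V_\lambda$ for the irreducible module with highest weight vector $v_\lambda$, and $\lambda=\sum_\omega\lambda_\omega\omega$ for the expansion in fundamental weights.

Fix a fundamental module $E=V_\omega$ of dimension $n\geq 2$. The group acts on it through $\SL(E)$. For $p=(p_1,\dots,p_k)\in E^k$, a \emph{bracket} is the determinant of $n$ of these vectors. For any map $\sigma:[k]\to[k]$ we put $p_\sigma=(p_{\sigma(1)},\dots,p_{\sigma(k)})$. A polynomial map on $E^k$ is \emph{balanced of degree $N$} if it is homogeneous of degree $N$ in each of the $k$ vectors. Set
\begin{equation}\label{eq:N0}
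N_0=k!\binom{k-1}{n-1}.
\end{equation}

\begin{lemma}\label{lem:brackets}
Let $k$ be a multiple of $n$, let $g_1,\dots,g_k\in G$ be general, and put $p_a=g_av_\omega$.
\begin{enumerate}
\item[(a)] There is an invariant $\kappa$, balanced of degree one, with $\kappa(p)\ne0$.
\item[(b)] If $k\geq 2n$, the values at $p$ of the equivariant maps $E^k\to\End(E)$ that are balanced of degree one span $\End(E)$.
\item[(c)] If $k\ge2n+3$, there is an invariant $\Delta$, balanced of degree $N_0$, with $\Delta(p)\ne0$ and $\Delta(p_\sigma)=0$ for every map $\sigma\ne\mathrm{id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $Gv_\omega$ is irreducible and spans $E$, so all brackets are nonzero at $p$.

(a) Split $[k]$ into blocks of size $n$ and multiply their brackets.

(b) Choose $a\in[k]$ and a set $I\subseteq[k]\setminus\{a\}$ of size $n-1$. Split the remaining $k-n$ indices into blocks of size $n$, and multiply $p_a\otimes\det(p_I,\cdot)\in E\otimes E^*$ by their brackets. This map is equivariant and balanced of degree one. For fixed $a$ the functionals $\det(p_I,\cdot)$ span $E^*$, and the vectors $p_a$ span $E$.

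(c) We first show that for a permutation $\sigma\neq\mathrm{id}$, no projective transformation $A$ sends $[p_a]$ to $[p_{\sigma(a)}]$ for all $a$. Let $X=G[v_\omega]\subseteq\mathbb P(E)$. It is irreducible, has positive dimension and spans $\mathbb P(E)$. Suppose that $A$ exists for a dense set of tuples in $X^k$. The first $n+1$ points form a projective frame, so $A$ is determined by the points with index in $I=[n+1]\cup\sigma([n+1])$. Since $|I|\le2n+2$, we can pick $a\notin I$. Fix the other $k-1$ points in general position and let $[p_a]$ vary over a dense subset of $X$. Then $A$ does not change.

If $\sigma(a)\ne a$, then $[p_a]=A^{-1}[p_{\sigma(a)}]$ cannot vary, which is absurd. If $\sigma(a)=a$, then $A$ fixes $X$ pointwise. Hence $X$ lies in a single eigenspace, so $A$ is the identity and $\sigma=\mathrm{id}$. This proves the claim.

Write $[j|a]$ for the bracket of $p_1,\dots,p_n$ with $p_a$ replaced by $p_j$. The cross-ratios
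\[
\frac{[j|a]\,[n+1|b]}{[j|b]\,[n+1|a]},\qquad a\neq b\le n,\quad j>n+1,
\]
are invariant and balanced of degree zero. They are the ratios of the coordinates of $p_j$ in the frame $p_1,\dots,p_{n+1}$, so they determine the labelled points up to a projective transformation. By the claim, for each permutation $\sigma\ne\mathrm{id}$ there is a cross-ratio $c_\sigma$ with $c_\sigma(p)\ne c_\sigma(p_\sigma)$.

Let $\Delta_0$ be the product of all brackets, which is balanced of degree $\binom{k-1}{n-1}$. Define
\[
\Delta=\Delta_0\prod_{\sigma\ne\mathrm{id}}\Big(\Delta_0\cdot\big(c_\sigma-c_\sigma(p_\sigma)\big)\Big),
\]
with the product taken over permutations. Each factor is a polynomial, because the denominator of $c_\sigma$ divides $\Delta_0$. Thus $\Delta$ is balanced of degree $N_0$. It is nonzero at $p$ and vanishes at $p_\sigma$ for permutations $\sigma\neq\mathrm{id}$. If $\sigma$ is not injective, then $p_\sigma$ has two equal vectors and $\Delta_0(p_\sigma)=0$.
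\end{proof}

We evaluate covariants of $V_\lambda$ at the point
\[
x_0=g_1v_\lambda+\dots+g_kv_\lambda.
\]
Let $P=(p^\omega)_\omega$ collect the tuples $p^\omega=(g_av_\omega)_{a\in[k]}$, and let $P_\sigma=(p^\omega_\sigma)_\omega$. The following formula plays the role of the trek rule.

\begin{proposition}\label{prop:rule}
Let $F:\prod_\omega V_\omega^k\to U$ be an equivariant polynomial map that is balanced of degree $\lambda_\omega$ on $V_\omega^k$ for every $\omega$. Then there is a homogeneous covariant $\varphi_F:V_\lambda\to U$ of degree $k$ with
\begin{equation}\label{eq:rule}
\varphi_F(x_0)=\sum_{\sigma:[k]\to[k]}F(P_\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Embed $V_\lambda$ in $S=\bigotimes_\omega\mathrm{Sym}^{\lambda_\omega}V_\omega$, so that $gv_\lambda=\bigotimes_\omega(gv_\omega)^{\lambda_\omega}$. By polarization, $F$ corresponds to an equivariant $k$-linear map $\tilde F:S^k\to U$ with $\tilde F(g_{\sigma(1)}v_\lambda,\dots,g_{\sigma(k)}v_\lambda)=F(P_\sigma)$. Put $\varphi_F(x)=\tilde F(x,\dots,x)$ and expand.
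\end{proof}

If $F$ is divisible by $\Delta$, the sum \eqref{eq:rule} has only one nonzero term. We can then multiply further factors into $F$ without raising the degree of $\varphi_F$.

\begin{theorem}\label{th:span}
Let $\lambda$ be a dominant weight and let $E=V_\omega$ have dimension $n$. Suppose that $k\ge2n+3$ is a multiple of $\dim V_{\omega'}$ whenever $\lambda_{\omega'}>0$, and that $m=\lambda_\omega-N_0\ge0$. Then, at a general point of $V_\lambda$, the homogeneous covariants of degree $k$ span $\End(E)^{\otimes m}$. In particular, if $\omega$ belongs to $G_j$, then $(\CC\oplus\g_j)^{\otimes m}$ is $k$-spanned at a general point.
\end{theorem}

\begin{proof}
Let $\theta_1,\dots,\theta_m$ be any maps as in Lemma~\ref{lem:brackets}(b). For $\omega'\neq\omega$ with $\lambda_{\omega'}>0$, let $\kappa_{\omega'}$ be as in Lemma~\ref{lem:brackets}(a). Apply Proposition~\ref{prop:rule} to
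\[
F=\Delta\cdot\prod_{\omega'}\kappa_{\omega'}^{\lambda_{\omega'}}\cdot\theta_1\otimes\dots\otimes\theta_m .
\]
Only $\sigma=\mathrm{id}$ contributes, so $\varphi_F(x_0)$ is a nonzero multiple of $\theta_1(p^\omega)\otimes\dots\otimes\theta_m(p^\omega)$. These tensors span $\End(E)^{\otimes m}$. Spanning is an open condition, so it holds at a general point. Finally, $\CC\oplus\g_j$ is a direct summand of $\End(E)$.
\end{proof}

\begin{example}
For binary forms of degree $N$ we may take $k=8$ and $x_0=l_1^N+\dots+l_8^N$ with general linear forms $l_a$. After symmetrizing, the values $\varphi_F(x_0)$ are nonzero multiples of the products of $N-N_0$ quadrics $l_al_b$, $a\neq b$. They span all binary forms of degree $2(N-N_0)$, although every $\varphi_F$ has degree eight.
\end{example}

\section{Trek-Matrices of Covariants}\label{sec:trek}

We now treat covariants as observed variables and arrange their second and third moments in a matrix.

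\begin{definition}
Let $\pi:A\otimes B\to U^*$ be a map of modules. For covariants $\psi,\chi,\varphi,\varphi'$ from $V$ to $U,U^*,A,B$, respectively, put
\[
s_{\psi\chi}=\langle\psi,\chi\rangle,\qquad t_{\psi\varphi\varphi'}=\langle\psi,\pi(\varphi\otimes\varphi')\rangle .
\]
The \emph{trek-matrix} of $U$ is $(\,s_{\psi\chi}\mid t_{\psi\varphi\varphi'}\,)$. Its rows are indexed by $\psi$, and its columns by $\chi$ and by pairs $(\varphi,\varphi')$.
\end{definition}

All entries are invariants. At a point $x$ the matrix factors through $U$, so its rank is at most $\dim U$. The rank-one matrices of \cite{ADGHR} correspond to one-dimensional $U$.

We say that $x$ and $y$ are \emph{$k$-matched on $U$} if $\psi(x)=\psi(y)$ for all covariants $\psi:V\to U$ of degree at most $k$. The next lemma says that a row of the trek-matrix determines its covariant once enough columns are known. It holds for any reductive group.

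\begin{lemma}\label{lem:row}
Let $\chi_1,\dots,\chi_r:V\to U^*$ be covariants of degree at most $l$. Suppose that $\chi_i(x)=\chi_i(y)$ for all $i$ and that these vectors span $U^*$. If $x\sim_{k+l}y$, then $x$ and $y$ are $k$-matched on $U$.
\end{lemma}

\begin{proof}
If $\psi$ has degree at most $k$, then $\langle\psi,\chi_i\rangle$ is an invariant of degree at most $k+l$. Hence $\langle\psi(x)-\psi(y),\chi_i(x)\rangle=0$ for all $i$.
\end{proof}

To start the recursion we use the trek-matrix of a Lie algebra. For each $j$, fix $e_j\ge3$ such that every automorphism of $\g_j$ that preserves all $G_j$-invariant polynomials of degree at most $e_j$ is inner.

Such a number exists. Up to inner automorphisms, an outer automorphism comes from a nontrivial symmetry of the Dynkin diagram. It moves some dominant element of the Cartan subalgebra to a different dominant element. By Chevalley's restriction theorem, one of the finitely many generating invariants separates the two. For $\mathfrak{sl}_n$ we can take $e_j=3$: there are no outer automorphisms if $n=2$, and $\xi\mapsto-\xi^T$ changes the sign of $\tr\xi^3$ if $n\geq3$.

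\begin{proposition}\label{prop:root}
Suppose that $\g_j$ is $k$-spanned at $x$ and that $x\sim_{e_jk}y$. Then there is $g\in G_j$ such that $x$ and $gy$ are $k$-matched on $\g_j$.
\end{proposition}

\begin{proof}
Take $U=A=B=\g_j$, identified with its dual by the Killing form, and let $\pi$ be the Lie bracket. All covariants in this proof have degree at most $k$. Choose $\varphi_1,\dots,\varphi_r$ whose values at $x$ are a basis of $\g_j$.

The matrix $(s_{\varphi_a\varphi_b})$ is invertible at $x$ and has the same value at $y$. So the $\varphi_a(y)$ also form a basis, and $\tau:\varphi_a(x)\mapsto\varphi_a(y)$ is an isometry. Comparing the entries $s_{\psi\varphi_a}$ at the two points gives $\psi(y)=\tau\psi(x)$ for every $\psi$. Comparing the entries $t_{\varphi_c\varphi_a\varphi_b}$ gives $[\tau\xi,\tau\eta]=\tau[\xi,\eta]$. Thus $\tau$ is an automorphism of $\g_j$.

Every $\xi\in\g_j$ equals $\psi(x)$ for some $\psi$. If $Q$ is an invariant of $\g_j$ of degree at most $e_j$, then $Q\circ\psi$ is an invariant of degree at most $e_jk$, and so $Q(\tau\xi)=Q(\xi)$. Therefore $\tau=\operatorname{Ad}(g^{-1})$ for some $g\in G_j$, and $\psi(gy)=\psi(x)$ for every $\psi$.
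\end{proof}

\begin{theorem}\label{th:march}
Let $T=(\CC\oplus\g_j)^{\otimes m}$ with $m\ge1$. Suppose that $T$ is $k$-spanned at $x$ and that $x\sim_{e_jk}y$. Then there is $g\in G_j$ such that $x$ and $gy$ are $k$-matched on $T$.
\end{theorem}

\begin{proof}
The module $T$ is a direct sum of copies of the self-dual modules $\g_j^{\otimes i}$, $0\le i\le m$, and each of these is $k$-spanned at $x$. Replace $y$ by $gy$ as in Proposition~\ref{prop:root}. The two points are then $k$-matched on $\g_j^{\otimes i}$ for $i=0,1$.

Let $2\le i\le m$ and assume the claim for $i-1$. Consider the columns $\varphi\otimes\varphi'$ of the trek-matrix of $\g_j^{\otimes i}$, where $\varphi$ and $\varphi'$ have degree at most $k$ and take values in $\g_j$ and $\g_j^{\otimes(i-1)}$. They agree at the two points, span $\g_j^{\otimes i}$, and have degree at most $2k$. Since $e_j\geq 3$, Lemma~\ref{lem:row} proves the claim for $i$.
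\end{proof}

The degree does not accumulate along this induction, because every tensor power has its own spanning covariants of degree at most $k$.

\section{Field Generators for Semisimple Groups}\label{sec:main}

Theorem~\ref{th:span} applies to the simple factors that act with large highest weights. For the remaining factors we use Weyl's polarization theorem \cite{Weyl} in the following form. \emph{Given a reductive group $\Gamma$ and a finite list of irreducible $\Gamma$-modules, there is a number $b$ such that $\CC[V]^\Gamma$ is generated in degree at most $b$ whenever all irreducible constituents of $V$ are on the list.}

\begin{theorem}\label{th:main}
Let $G$ be a reductive group whose identity component is semisimple. Then $\gamma(G)<\infty$. That is, there is a number $d$, depending only on $G$, such that for every module $V$ the field $\CC(V)^G$ is generated by polynomial invariants of degree at most $d$.
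\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to connected groups.} Suppose that $d=\gamma(G^\circ)$ is finite. The finite group $F=G/G^\circ$ acts on the space $W$ of $G^\circ$-invariants of degree at most $d$, and evaluation maps $V$ to $W^*$. By Noether's bound, $F$-invariants of degree at most $|F|$ separate the $F$-orbits in $W^*$. So if $x\sim_{d|F|}y$ for $G$, then $x\sim_d gy$ for $G^\circ$ and some $g\in G$. For $x$ in the open set given by $G^\circ$, this implies $x\sim y$ for $G$. Hence $\gamma(G)\le|F|\gamma(G^\circ)$.

Passing to a finite cover does not change the invariants. We may therefore assume that $G=G_1\times\dots\times G_s$ is simply connected.

\emph{Step 2. Large factors.} Let $k$ be a common multiple of the dimensions of all fundamental modules, with $k\ge2\dim V_\omega+3$ for all $\omega$. Let $N_*$ be the largest of the corresponding numbers \eqref{eq:N0}, and let $e=\max_je_j$. These numbers depend only on $G$.

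Given $V$, let $L_j$ be the largest coefficient $\lambda_\omega$, where $\omega$ belongs to $G_j$ and $V_\lambda$ is a constituent of $V$. Put $J=\{j:L_j\ge2N_*\}$. For $j\in J$ let
\[
m_j=L_j-N_*\ge L_j/2,\qquad T_j=(\CC\oplus\g_j)^{\otimes m_j}.
\]
Covariants of a constituent give covariants of $V$ by projection. By Theorem~\ref{th:span}, there is thus a nonempty open set $O\subseteq V$ on which every $T_j$, $j\in J$, is $k$-spanned.

Let $x\in O$ and $x\sim_dy$ with $d\ge ek$. Apply Theorem~\ref{th:march} for each $j\in J$ in turn. Since $G_j$ acts trivially on $T_i$ for $i\ne j$, a later step does not disturb an earlier one. After moving $y$ within its orbit, we may assume that $x$ and $y$ are $k$-matched on every $T_j$, $j\in J$.

\emph{Step 3. Small factors and centers.} Consider the normal reductive subgroup
\[
\Gamma=\prod_{j\notin J}G_j\times\prod_{j\in J}Z(G_j).
\]
The irreducible $\Gamma$-constituents of $V$ belong to a finite list that depends only on $G$ and $J$, because the centers are finite and $L_j<2N_*$ for $j\notin J$. There are finitely many choices of $J$. By Weyl's theorem, $\CC[V]^\Gamma$ is generated in degree at most some $b$ that depends only on $G$.

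Let $M$ be the space of $\Gamma$-invariants of degree at most $b$. It is a $G$-module, and evaluation $\varepsilon:V\to M^*$ is a covariant of degree at most $b$. Since $\CC[V]^G\subseteq\CC[V]^\Gamma$, it is enough to show that $\varepsilon(x)=\varepsilon(y)$.

\emph{Step 4. The constituents of $M$.} An irreducible constituent of $M$ has the form $\bigotimes_{j\in J}U_j$, where $U_j$ is an irreducible module of the adjoint group of $G_j$. The highest weight $\mu$ of $U_j$ lies in the root lattice and is a sum of at most $b$ weights of $V^*$, restricted to $G_j$. So the sum $|\mu|$ of its coefficients satisfies $|\mu|\le c_1bL_j$, with an integer $c_1$ depending only on $G$.

The dominant weights in the root lattice of $G_j$ form a finitely generated monoid. The module $\g_j$ is self-dual and faithful for the adjoint group. Hence there is an integer $c_2$, depending only on $G$, such that the modules belonging to the generators all occur in $(\CC\oplus\g_j)^{\otimes c_2}$. The weight $\mu$ is a sum of at most $|\mu|$ generators, and $V_{\mu'+\mu''}\subseteq V_{\mu'}\otimes V_{\mu''}$. So $U_j$ occurs in $(\CC\oplus\g_j)^{\otimes c_2|\mu|}$. As $L_j\le2m_j$, it occurs in $T_j^{\otimes t}$ with $t=2c_1c_2b$.

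\emph{Step 5. Conclusion.} By Step 4, every constituent of $M$ is a direct summand of $\bigotimes_{j\in J}T_j^{\otimes t}$. Take tensor products of the covariants from Step 2 and project to these summands. This gives covariants $V\to M$ of degree at most $stk$ that agree at $x$ and $y$ and whose values span $M$. If $d\ge b+stk$, Lemma~\ref{lem:row} yields $\varepsilon(x)=\varepsilon(y)$. Therefore
\[
\gamma(G,V)\le\max(ek,\;b+stk),
\]
and the right side does not depend on $V$.
\end{proof}

Proposition~\ref{prop:meaning} turns this into a statement about moments.

\begin{corollary}
Let $K$ be a compact Lie group with semisimple identity component, such as $\SO(n)$ or $\OO(n)$ for $n\ge3$. There is a number $d$ such that, in every real representation of $K$, the moments of order at most $d$ determine a generic orbit.
\end{corollary}

By the sampling bounds of \cite{BBK}, a generic orbit can then be estimated to any fixed accuracy from $O(\sigma^{2d})$ samples as $\sigma\to\infty$. The implied constant depends on the signal, but the exponent depends only on the group.

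\section{Rotations and Hypersurfaces}\label{sec:explicit}

The constant in Theorem~\ref{th:main} is large. For representations with a large highest weight, the same argument can give small degrees. We have not tried to optimize the thresholds on the weights.

\begin{corollary}
If a module $V$ of $\SO(3,\CC)$ contains $H_\ell$ for some $\ell\ge7\cdot8!$, then $\gamma(\SO(3,\CC),V)\le24$.
\end{corollary}

\begin{proof}
Work with the cover $\SL_2$, and let $\ell$ be the largest frequency in $V$, so that $H_\ell=V_{2\ell\omega}$. Take $k=8$, which gives $N_0=7\cdot8!$ and $m=2\ell-N_0\ge\ell$. Every constituent of $V$ occurs in $T=(\CC\oplus\mathfrak{sl}_2)^{\otimes m}$. Let $x$ be general and $x\sim_{24}y$. By Theorems~\ref{th:span} and~\ref{th:march}, $x$ and some $gy$ are $8$-matched on $T$, and hence on $V$. Applying this to the identity map of $V$ gives $x=gy$.
\end{proof}

This covers the representations $H_1\oplus H_N$ of Example~\ref{ex:intro} for all large $N$.

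\begin{corollary}\label{cor:forms}
Let $n\ge3$ and $k=3n$, and let $N\ge2N_0$ with $N_0$ as in \eqref{eq:N0}. A general form of degree $N$ in $n$ variables is determined up to a linear change of coordinates by its $\SL_n$-invariants of degree at most $9n$. For $n=2$ the same holds with $k=8$ and degree $24$.
\end{corollary}

\begin{proof}
Let $E=\CC^n$, $V=\mathrm{Sym}^NE$ and $m=N-N_0$. Let $x$ be general and $x\sim_{3k}y$. By Theorems~\ref{th:span} and~\ref{th:march}, we may assume that $x$ and $y$ are $k$-matched on $T=\End(E)^{\otimes m}$, which is $k$-spanned at $x$. Since $2m\ge N$, the self-dual module $V\otimes V^*$ is a direct summand of $T\otimes T$. By Lemma~\ref{lem:row}, the two points are $k$-matched on $V\otimes V^*$.

Theorem~\ref{th:span} also provides a homogeneous invariant $Q$ of degree $k$ with $Q(x)\ne0$. The covariant $z\mapsto z\otimes dQ(z)$ has degree $k$ and is nonzero at $x$, by Euler's formula. Thus $y\otimes dQ(y)=x\otimes dQ(x)\neq0$, and $y$ is a nonzero multiple of $x$.
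\end{proof}

The bound $9n$ is optimal up to a constant factor. Indeed, there is no nonconstant invariant of degree $d<n$, since by Pieri's rule every constituent of $(\mathrm{Sym}^NE)^{\otimes d}$ has at most $d$ rows.

\section{Third Moments on Spheres}\label{sec:spheres}

It is natural to ask when the bounded order can be taken to be three. Let $H_\ell$ now denote the harmonic polynomials of degree $\ell$ in $n\ge4$ variables. Their dimension $D_\ell$ has order $(\ell+1)^{n-2}$. Functions on $\RR^n$ with band limit $L\geq1$, sampled on $R$ spherical shells, form the module
\[
V_{L,R}=(H_0\oplus\dots\oplus H_L)^R .
\]
Bendory, Edidin, Katz and Kreymer \cite{BEKK} proved that third moments determine the generic $\OO(n)$-orbit when $R$ is at least of order $L^{n-3}$, and that three shells suffice in dimension three. They asked whether a number of shells independent of $L$ suffices for $n>3$. The answer is yes for $n=4$ and no for $n\ge5$.

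\begin{theorem}\label{th:spheres}
For $n\ge4$ there are constants $c,C>0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item[(a)] If $R\ge CL^{(n-4)/2}$, then $\gamma(\OO(n,\CC),V_{L,R})\le3$.
\item[(b)] If $R<cL^{(n-4)/2}$, then a generic real signal shares its first three moments with infinitely many orbits.
\end{enumerate}
\end{theorem}

We use the classical rule that $H_\ell$ occurs in $H_i\otimes H_j$ exactly once if $|i-j|\le\ell\le i+j$ and $i+j+\ell$ is even, and does not occur otherwise. For $n\ge4$ it holds for both $\OO(n)$ and $\SO(n)$, and the two groups have the same invariants of degree at most three.

For (a) we must show that the third-moment columns of the trek-matrix of $H_\ell$ span. We first obtain a fixed fraction of the full rank.

\begin{lemma}\label{lem:fraction}
Let $A$ and $B$ be direct sums of modules $H_j$ with $D_j\ge\delta D_\ell$, where $0<\delta\le1$. Suppose that $m=\dim\Hom_{\OO(n)}(A\otimes B,H_\ell)\ge D_\ell$. Then for some $a\in A$ and $b\in B$, the values $\pi(a\otimes b)$ of all equivariant maps $\pi:A\otimes B\to H_\ell$ span a subspace of dimension at least $\delta D_\ell/4$.
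\end{lemma}

\begin{proof}
Use invariant Hermitian inner products. Let $\Pi=\sum_{i=1}^me_ie_i^*$ be the orthogonal projector onto the invariants in $H_\ell\otimes A\otimes B$. Let $a$ and $b$ be independent standard complex Gaussian vectors. Put $w_i=(I\otimes a^*\otimes b^*)e_i$ and $Y=\sum_iw_iw_i^*$. The $w_i$ are the values at $\bar a\otimes\bar b$ of a basis of the equivariant maps. So it suffices to bound the largest possible rank $r$ of $Y$ from below.

We have $\EE\tr Y=m$. The expectation of $aa^*\otimes aa^*$ is the identity plus the flip, and likewise for $b$. Hence, with subscripts denoting partial traces,
\[
\EE\tr Y^2=\tr\big[(\tr_{A\otimes B}\Pi)^2\big]+\tr\big[(\tr_A\Pi)^2\big]+\tr\big[(\tr_B\Pi)^2\big]+m .
\]
Each partial trace is positive semidefinite and equivariant, and has trace $m$. The first acts on $H_\ell$. The ranges of the other two are sums of equivariant images of $A$ and of $B$, respectively. In all three cases, every nonzero eigenvalue has multiplicity at least $\delta D_\ell$ and is therefore at most $m/(\delta D_\ell)$. Thus
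\[
\EE\tr Y^2\le \frac{3m^2}{\delta D_\ell}+m\le\frac{4m^2}{\delta D_\ell}.
\]
Since $(\tr Y)^2\le r\tr Y^2$, we get $m^2\le r\,\EE\tr Y^2$, and the claim follows.
\end{proof}

Next we show that boundedly many rotated copies of such a subspace fill $H_\ell$.

\begin{lemma}\label{lem:fill}
For $\delta>0$ there is $\nu=\nu(n,\delta)$ with the following property. If $\ell\ge1$ and $W\subseteq H_\ell$ has dimension at least $\delta D_\ell$, then $h_1W+\dots+h_\nu W=H_\ell$ for some $h_i\in\SO(n,\CC)$.
\end{lemma}

\begin{proof}
Choose coordinates $(u,v,z)$ with $z\in\CC^{n-2}$ in which the quadratic form is $q=uv-z\cdot z$. Identify $H_\ell$ with the degree $\ell$ part $\mathcal A_\ell$ of $\CC[u,v,z]/(q)$. Setting $u=1$ and $v=z\cdot z$ embeds $\mathcal A_\ell$ in the polynomials in $z$ of degree at most $2\ell$. The subgroup of $\SO(n,\CC)$ given by
\[
(u,v,z)\mapsto\big(u,\;v+2t\cdot z+(t\cdot t)u,\;z+tu\big),\qquad t\in\CC^{n-2},
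\]
acts on these polynomials by translation. By Borel's fixed point theorem, the closure of the orbit of $W$ in the Grassmannian contains a translation-stable subspace $W_0$. Spanning is an open condition, so it suffices to treat $W_0$. This space is closed under differentiation.

Fix a monomial order that refines the degree, and put $r=\lfloor\epsilon\ell\rfloor$. The elements of $W_0$ have $\dim W_0$ distinct leading exponents in $[0,2\ell]^{n-2}$. At most $2r(n-2)(2\ell+1)^{n-3}$ exponents have a coordinate smaller than $2r$. For a small enough $\epsilon=\epsilon(n,\delta)\le1$, this number is less than $\delta D_\ell$. So some element of $W_0$ has a leading exponent with all coordinates at least $2r$. Every monomial of degree at most $2r$ is then the leading monomial of one of its derivatives. Hence $W_0$ contains all polynomials of degree at most $2r$, and in particular $W_0\supseteq u^{\ell-r}\mathcal A_r$.

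The group is transitive on nonzero isotropic vectors $p$, so each space $\langle p,\cdot\rangle^{\ell-r}\mathcal A_r$ lies in a translate of $W_0$. Take the $\nu=|S|^{n-2}$ vectors $p=(1,z\cdot z,z)$ with $z\in S^{n-2}$, where $S\subset\CC$ has $\lceil2/\epsilon\rceil$ elements.

The dual of $\mathcal A_\ell$ is the space of harmonic polynomials $f$ of degree $\ell$, under the pairing $F(\partial)f$. If $f$ annihilates all these spaces, then its partial derivatives of order $r$ vanish at each $p$. So $f(1,z\cdot z,z)$ has multiplicity at least $r+1>\epsilon\ell$ at every point of $S^{n-2}$. For a nonzero polynomial of degree at most $2\ell$, the multiplicities on this grid sum to at most $2\ell|S|^{n-3}$ \cite{DKSS}. Therefore $f$ vanishes on the quadric, and being harmonic it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spheres}]
(a) Let $2\le\ell\le L$ and $I=\{\lfloor\ell/2\rfloor,\dots,\ell-1\}$. There is $\delta=\delta(n)\le 1$ with $D_j\ge\delta D_\ell$ for all $j\in I$. Put $\nu=\nu(n,\delta/4)$ and $R'=\lfloor R/(2\nu)\rfloor$, and let $A=B=\bigoplus_{j\in I}H_j^{R'}$.

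At least $c'\ell^2$ pairs $(i,j)\in I^2$ couple to $H_\ell$, with an absolute constant $c'>0$. So $m\ge c'R'^2\ell^2\ge D_\ell$ if $C$ is large enough. Take $(a,b)$ from Lemma~\ref{lem:fraction}, and take $h_1,\dots,h_\nu$ from Lemma~\ref{lem:fill} for the resulting subspace. Place $(h_ia,h_ib)$ in $\nu$ disjoint groups of $2R'$ shells. At this point of $V_{L,R}$, the quadratic covariants formed from the frequencies below $\ell$ span $H_\ell$. The same then holds at a general point $x$, for all $\ell$ at once.

Let $x\sim_3y$. The components of frequency zero are invariants. We may assume $R\ge n$, so the components of $x$ of frequency one span $\CC^n$. Their Gram matrix determines them up to $\OO(n,\CC)$, and after moving $y$ they agree with those of $y$. Lemma~\ref{lem:row}, with $k=1$ and $l=2$, now shows by induction on $\ell$ that all components agree.

(b) By the coupling rule, there are at most $3R^3(L+1)^3\le24R^3L^3$ linearly independent homogeneous invariants of degrees one to three. On the other hand, $\dim V_{L,R}\ge RL^{n-1}/(n-1)!$. If $1\le R<cL^{(n-4)/2}$ and $c$ is small, the number of invariants is at most half of $\dim V_{L,R}$, and half of $\dim V_{L,R}$ exceeds $\dim\OO(n)$. Near a generic real signal, the level set of the moments is then a manifold of dimension greater than $\dim\OO(n)$. It meets infinitely many orbits.
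\end{proof}

\section{The Unbounded World of Tori}\label{sec:tori}

We close with the groups that Theorem~\ref{th:main} leaves out. The behavior of $\SO(2)$ in Example~\ref{ex:intro} occurs for all of them.

\begin{theorem}\label{th:tori}
A reductive group $G$ has $\gamma(G)<\infty$ if and only if $G^\circ$ is semisimple.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{th:main}. For the other, write $G^\circ=ZG'$, where $G'$ is semisimple and $Z$, the connected center of $G^\circ$, is a nontrivial torus. Let $\Lambda$ be the character lattice of $Z$. Fix $0\ne\xi\in\Lambda$, and let $\Xi$ be the finite set of $G$-conjugates of $\pm\xi$.

For $N\ge1$, choose an irreducible $G$-module that has $N\xi$ as a $Z$-weight, and let $W_N$ be its direct sum with its dual. All $Z$-weights of $W_N$ lie in $N\Xi$. Given $d$, take $N$ so large that no sum of at most $d$ elements of $\Xi$ is a nonzero element of $N\Lambda$. Put $V=W_1^a\oplus W_N^a$ with $a\ge\dim W_1+\dim W_N$, and write its points as $(u,w)$.

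An invariant of degree at most $d$ is a combination of monomials in weight coordinates, each of total weight zero. By the choice of $N$, the $u$-part and the $w$-part of such a monomial both have weight zero. Hence $(u,w)\sim_d(u,zw)$ for all $z\in Z$.

Let $r_1$ be the dimension of the $(-\xi)$-weight space of $W_1$. Let $Q_1(u)$ be the determinant of the projections of the first $r_1$ components of $u$ to this space. Define $r_N$ and $Q_N(w)$ in the same way from the $N\xi$-weight space of $W_N$. The group $G'$ acts on weight spaces with determinant one, so
\[
Q=Q_1^{Nr_N}Q_N^{r_1}
\]
is $G^\circ$-invariant. Replacing $w$ by $zw$ multiplies $Q$ by $\xi(z)^{Nr_1r_N}$. For general $(u,w)$, it therefore takes infinitely many values on the points $(u,zw)$. Since $Q$ is integral over $\CC[V]^G$, these points are not all equivalent under $\sim$. Thus $\gamma(G,V)>d$.
\end{proof}

Several questions remain. We do not know the value of $\gamma(\SO(3,\CC))$, or whether $\gamma(G)$ grows polynomially with the rank of a simple group $G$. Our proof also uses all invariants of bounded degree. It would be interesting to know whether a uniform bound survives when only a tomographic projection of the signal is observed.

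\end{document}
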